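\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Prob}{Problem}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\FO}{\mathcal{L}_{\omega\omega}}
\newcommand{\FOm}{\mathcal{L}_{\omega\omega}^{-}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\M}{\mathcal{M}}

\title{Interpolation and the place of identity in Lindstr\"om's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindstr\"om's theorem takes identity for granted, and its counterpart for identity-free logic excludes identity by an invariance hypothesis. We make neither assumption. We show that exactly two regular logics have compactness, the L\"owenheim--Skolem property and Craig interpolation: first-order logic with identity and first-order logic without it. More generally, a compact regular logic with interpolation either defines identity or is invariant under weak isomorphisms. If compactness is weakened to countable compactness, or replaced by recursive enumerability of validity, a third logic appears. It is generated by one binary quantifier, is incomparable with first-order logic, and is the least logic with these properties apart from the first two.

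\bigskip

\noindent{\bf Math Subject Classification:} 03C95, 03C40, 03C80
\end{abstract}

\maketitle

\section{Introduction}

Lindstr\"om~\cite{lin} proved that first-order logic, $\FO$, has no proper extension satisfying the L\"owenheim--Skolem theorem together with either countable compactness or the recursive enumerability of its validities. These results are often read as explaining the special position of $\FO$. They say nothing about identity, however, because every logic under consideration is assumed to contain it. The logical status of identity is disputed (see~\cite{fef}), and one would like to know which logics the classical theorems of model theory select when identity is not given in advance.

Badia, Caicedo and Noguera~\cite{BCN} took up this question. They characterized identity-free first-order logic, $\FOm$, as a maximal logic with compactness, the L\"owenheim--Skolem property and invariance under the weak isomorphisms of~\cite{CDJ}. The last condition says that no sentence notices when an element is replaced by several indiscernible copies. So it rules identity out, just as Lindstr\"om's framework rules it in. It cannot simply be dropped, since they exhibit continuum many logics between $\FOm$ and $\FO$.

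In this article we assume nothing about identity in either direction, and appeal instead to Craig's interpolation theorem~\cite{craig}. We prove that the combination
\[
\text{Compactness}\ +\ \text{L\"owenheim--Skolem}\ +\ \text{Interpolation}
\]
holds in exactly two regular logics, $\FOm$ and $\FO$ (Corollary~\ref{two}). Behind this is a dichotomy that needs no L\"owenheim--Skolem hypothesis: a compact regular logic with interpolation either cannot count indiscernibles at all or defines identity (Theorem~\ref{dich}).

Under the hypotheses of Lindstr\"om's own theorems the outcome is different. Let $\I xy\,\varphi(x,y)$ say that, for infinitely many $x$, the only solution of $\varphi(x,y)$ is $y=x$. The logic $\FOm(\I)$ is incomparable with $\FO$, and yet it satisfies (Theorem~\ref{third})
\begin{gather*}
\text{Countable compactness}\ +\ \text{Recursively enumerable validities}\\
+\ \text{L\"owenheim--Skolem}\ +\ \text{Interpolation}.
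\end{gather*}
Moreover, these properties determine it. Every regular logic with the last two of them and one of the first two is $\FOm$, or is $\FO$, or contains $\FOm(\I)$ (Theorem~\ref{trich}).

Logics that combine some compactness with interpolation have been sought since the 1970s; see \cite{fri}, \cite[Ch.~XVIII]{BF} and the survey~\cite{vaa}. Shelah~\cite{she} found a compact extension of $\FO$ with the Beth property, and Hodges and Shelah~\cite{HS} obtained countably compact extensions with interpolation from strongly compact cardinals. By Lindstr\"om's theorem, no such extension has the L\"owenheim--Skolem property. Van Benthem, ten Cate and V\"a\"an\"anen~\cite{BCV} showed that, over binary vocabularies, three variables in the base logic are enough for this conclusion. Our example shows that identity cannot be spared in the same way, even if interpolation is added.

Two problems are posed in~\cite{BCN}: whether a compact extension of $\FOm$ with the L\"owenheim--Skolem property can lie outside $\FO$, and whether adding identity to a logic can destroy compactness. For regular logics with interpolation we answer both negatively, and we show that both answers become positive if compactness is read as countable compactness. Our framework is narrower than that of~\cite{BCN}: we require substitution and relativization, and we have no function symbols.

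The paper has four further sections. In \S\ref{pre} we fix the framework and recall the form of Lindstr\"om's theorem that we need. The characterizations are proved in \S\ref{main}. In \S\ref{ext} we establish the properties of $\FOm(\I)$ and of an infinite chain of logics above it, and we show that interpolation cannot be weakened to $\Delta$-interpolation. Some open problems are listed in \S\ref{con}.

\section{Preliminaries}\label{pre}

Vocabularies consist of relation symbols and constants, and \emph{countable} means finite or countably infinite. Abstract logics are as in \cite[Def.~II.1.1.1]{BF}, so truth is invariant under isomorphisms, reducts and renamings. A formula is a sentence in which some constants are regarded as variables. We write $\LL\le\LL'$ if every sentence of $\LL$ has an equivalent in $\LL'$ in the same vocabulary, and $\LL\equiv\LL'$ if the converse also holds. We call $\LL$ \emph{regular} if:
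\begin{itemize}
\item every sentence belongs to $\LL(\tau)$ for some finite $\tau$;
\item $\LL$ contains $\top$ and the atomic sentences $Rc_1\dots c_n$, and is closed under $\neg$, $\wedge$ and $\exists$;
\item $\LL$ is closed under substituting formulas, possibly with parameters, for relation symbols;
\item for each $\varphi\in\LL(\tau)$ and new unary $U$ there is a sentence $\varphi^U$ saying that $U$ is the domain of a $\tau$-substructure satisfying $\varphi$.
\end{itemize}
These are the usual closure conditions with the atoms $c=d$ left out. If $\LL$ is regular then $\FOm\le\LL$, and $\FO\le\LL$ holds exactly when $c=d$ is expressible. The logic to keep in mind is the following.

\begin{Exm}\label{exI}
Let $\FOm(\I)$ extend $\FOm$ by the Lindstr\"om quantifier
\[
\A\models\I xy\,\varphi(x,y)\quad\text{iff}\quad \{b\mid\A\models\varphi[a,b]\}=\{a\}\ \text{ for infinitely many }a\in A.
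\]
For an equivalence relation $E$, the sentence $\I xy\,Exy$ says that $E$ has infinitely many singleton classes. Hence $\FOm(\I)\not\le\FO$. Together with identity, $\I$ expresses finiteness of the domain, by $\neg\I xy\,(x=y)$.
\end{Exm}

We say that $\B$ is an \emph{inflation} of $\A$ if there is a surjection $h\colon B\to A$ with $R^\B=h^{-1}[R^\A]$ and $h(c^\B)=c^\A$ for all symbols $R$ and $c$. For finite $\tau$, let $x\approx_\tau y$ be the conjunction of the formulas $\forall\bar z\,(R(\dots x\dots)\leftrightarrow R(\dots y\dots))$, over all $R\in\tau$ and all argument places. It belongs to $\FOm(\tau)$ and defines the largest congruence of any $\tau$-structure, the \emph{Leibniz congruence}. The quotient of $\A$ by its Leibniz congruence is its \emph{reduction} $\A^*$, on which $\approx_\tau$ is the identity. Two structures are weakly isomorphic iff their reductions are isomorphic~\cite{CDJ}. Since $\A$ is an inflation of $\A^*$, the weak isomorphism property of~\cite{BCN} can be stated as in the following list.

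\begin{itemize}
\item \emph{Compactness}: a set of sentences has a model if all its finite subsets do. \emph{Countable compactness} is the restriction to countable sets.
\item \emph{L\"owenheim--Skolem property}: every satisfiable sentence has a countable model.
\item \emph{Interpolation}: if $\varphi\in\LL(\tau_1)$, $\psi\in\LL(\tau_2)$ and $\varphi\models\psi$, then $\varphi\models\theta\models\psi$ for some $\theta\in\LL(\tau_1\cap\tau_2)$.
\item \emph{Weak isomorphism property}: every structure satisfies the same sentences as its inflations.
\item \emph{Karp property}: partially isomorphic structures satisfy the same sentences.
\item \emph{Axiomatizability}: the syntax and the closure operations are effective (cf.\ \cite[Def.~II.1.2.4]{BF}), and the valid sentences are recursively enumerable.
\item \emph{Overspill}: if a sentence has, for each $n$, a model in which the binary symbol $D$ is an equivalence relation with at least $n$ classes, then it has a model in which $D$ is an equivalence relation with infinitely many classes.
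\end{itemize}

The last property lets us treat Lindstr\"om's two theorems at once.

\begin{Lem}\label{over}
A regular logic that is countably compact or axiomatizable has overspill.
\end{Lem}

\begin{proof}
The first case is clear. For the second, suppose that $\theta$ is a counterexample, and let $R$ and $U$ be new symbols, binary and unary. For $\psi\in\FO(\{R\})$, let $\psi^*\in\FOm$ say that $D$ is an equivalence relation, that $R$ and $U$ are $D$-invariant, that $U$ is non-empty, and that $\psi$ holds in $U$ with $D$ in place of identity. Then $\theta\models\neg\psi^*$ iff $\psi$ has no finite model. So the sentences without finite models are recursively enumerable, contrary to Trakhtenbrot's theorem.
\end{proof}

\begin{Pro}[{\cite{lin}; see \cite[Ch.~III]{BF}}]\label{lind}
Let $\LL$ be regular with $\FO\le\LL$. If $\LL$ has the L\"owenheim--Skolem property and overspill, or if it is compact and has the Karp property, then $\LL\equiv\FO$.
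\end{Pro}

The first statement is Lindstr\"om's main lemma: a proper extension with the L\"owenheim--Skolem property has a sentence in whose models some unary predicate is finite but of unbounded size.

Logics with the weak isomorphism property reduce to logics with identity. Let $\LL^=(\tau)$ be $\LL(\tau\cup\{\doteq\})$, where the new binary symbol $\doteq$ is always interpreted as identity. If $\LL$ is regular, then $\LL^=$ is a regular logic extending both $\LL$ and $\FO$.

\begin{Lem}\label{eq}
Let $\LL$ be regular with the weak isomorphism property. Each of compactness, the L\"owenheim--Skolem property, overspill, the Karp property and interpolation passes from $\LL$ to $\LL^=$. If $\LL^=\le\FO$, then $\LL\equiv\FOm$.
\end{Lem}

\begin{proof}
Let $\mathrm{Eq}_\tau$ say that $\doteq$ is a congruence for $\tau$. A model of $\mathrm{Eq}_\tau$ is an inflation of its quotient by $\doteq$, so it satisfies a sentence in $\LL$ iff the quotient satisfies it in $\LL^=$. This transfers the first three properties, and the Karp property is immediate. If $\varphi\models\psi$ in $\LL^=$, with finite vocabularies $\tau_1$ and $\tau_2$, then $\varphi\wedge\mathrm{Eq}_{\tau_1}\models\mathrm{Eq}_{\tau_2}\to\psi$ in $\LL$. An interpolant for the latter is one for the former.

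Finally, suppose that $\varphi\in\LL(\tau)$, with $\tau$ finite, is equivalent to $\psi\in\FO(\tau)$. Replacing $=$ by $\approx_\tau$ in $\psi$ gives a sentence of $\FOm$ that agrees with $\varphi$ on every reduction, and hence on every structure.
\end{proof}

Proposition~\ref{lind} and Lemma~\ref{eq} together give the two main theorems of~\cite{BCN} in our setting.

\section{Characterization results}\label{main}

In Lemmas~\ref{ident}--\ref{chi} we assume that $\LL$ is a regular logic with interpolation, and that one of the following holds:
\begin{itemize}
\item[(a)] $\LL$ is compact;
\item[(b)] $\LL$ has the L\"owenheim--Skolem property and overspill.
\end{itemize}
Lower bounds on cardinalities can be expressed without identity, by means of new predicates that tell elements apart. Our task is to extract upper bounds from a failure of the weak isomorphism property.

Call a sentence an \emph{identifier} if it is satisfiable and there are distinct constant symbols $c$ and $d$ that denote the same element in all of its models.

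\begin{Lem}\label{ident}
If $\LL$ has an identifier, then $\FO\le\LL$.
\end{Lem}

\begin{proof}
Let $\mu$ be the least cardinality of a model of an identifier, and let $\rho$ be an identifier for $c,d$ with a model of that size. In case (b), $\mu\le\aleph_0$. For new unary $U$ and $P$ we have $\rho^U\models Pc\to Pd$. Let $\varepsilon\in\LL(\{c,d\})$ be an interpolant. Then $\varepsilon$ is false whenever $c\neq d$, since we can choose $P$ to contain $c$ and not $d$. It is true whenever $c=d$ and the domain has at least $\mu$ elements, since such a structure expands to a model of $\rho^U$.

Thus all models of $\beta:=\neg\exists c\,\exists d\,\varepsilon$ have size less than $\mu$. Suppose that $\beta$ is satisfiable. The sizes of its models have a finite bound. Otherwise we would get a model of size at least $\mu$: in case (a) by compactness, using $\mu$ disjoint non-empty predicates, and in case (b) by overspill. Let $n<\mu$ be the largest size. Then
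\[
\beta\ \wedge\ \text{``$E$ is an equivalence relation with at least $n$ classes''}\ \wedge\ Ecd
\]
is an identifier with a model of size $n$, contrary to the choice of $\mu$.

So in every non-empty set some pair satisfies $\varepsilon$, and it must be of the form $(a,a)$. By invariance under isomorphisms all such pairs do. Hence $\varepsilon$ expresses $c=d$.
\end{proof}

\begin{Lem}\label{uneq}
Suppose that $\LL$ has no identifier and lacks the weak isomorphism property. Then there is a satisfiable sentence $\sigma$ without constants such that, in each model of $\sigma$, the symbol $E$ denotes an equivalence relation whose classes do not all have the same cardinality.
\end{Lem}

\begin{proof}
There are a finite $\tau$, a sentence $\varphi\in\LL(\tau)$ and an inflation $h\colon\B\to\A$ with $\A\models\varphi$ and $\B\models\neg\varphi$. Let $\varphi'$ result from $\varphi$ by renaming each constant $c\in\tau$ as a new constant $c'$. Using new symbols $U$, $F$ and $E$, form the conjunction of the following:
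\begin{enumerate}
\item $\varphi$ relativized to $U$, and $\neg\varphi'$ relativized to the complement of $U$;
\item $F$ is a congruence for the relation symbols of $\tau$, each $F$-class meets both $U$ and its complement, and $Fcc'$ for each constant $c\in\tau$;
\item $\forall xy\,(Exy\leftrightarrow Fxy\wedge(Ux\leftrightarrow Uy))$.
\end{enumerate}
It has a model on the disjoint union of $A$ and $B$: take $U=A$, pull the relations of $\A$ back along $\mathrm{id}_A\cup h$, and let $F$ be the kernel of this map.

For each pair $e,e^*$ of distinct symbols among the $c$ and $c'$, conjoin in turn $Pe\wedge\neg Pe^*$ with a new predicate $P$. Each step preserves satisfiability, because $\LL$ has no identifier. Let $\sigma$ be the result of existentially quantifying all the constants.

Suppose that all $E$-classes in a model of $\sigma$ have the same cardinality, and fix witnesses for the constants. They are pairwise distinct. So in each $F$-class there is a bijection from the part inside $U$ onto the part outside $U$ that sends each $c$ in the class to $c'$. By (2), the union of these bijections is an isomorphism between the two structures in (1), which is impossible.
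\end{proof}

The next lemma shows that the inequality of cardinalities must occur at a bounded finite level. In case (a) the proof uses the well-foundedness of the cardinals, as in the familiar proofs of incompactness for cardinality comparison quantifiers.

\begin{Lem}\label{small}
For $\sigma$ as in Lemma~\ref{uneq}, there is an $n<\omega$ such that every model of $\sigma$ has an $E$-class with at most $n$ elements.
\end{Lem}

\begin{proof}
Suppose instead that, for each $n$, some model of $\sigma$ has only classes with at least $n$ elements.

In case (b), conjoin to $\sigma$ the statement that $D$ is an equivalence relation and every $E$-class meets every $D$-class. By overspill there is a model with infinitely many $D$-classes. So we may also conjoin the statement that a new relation orders the $D$-classes linearly with no last class. In a countable model of the resulting sentence all $E$-classes have size $\aleph_0$, a contradiction.

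In case (a), for every cardinal $\lambda$ there is a model of $\sigma$ in which all classes have size at least $\lambda$. This follows by compactness, using $\lambda$ disjoint predicates each of which meets every class. For $j<\omega$ introduce a $(j+1)$-ary symbol $U_j$ and, for each symbol $R$ of $\sigma$, a symbol $R_j$ with $j$ extra places. For $\bar x=(x_0,\dots,x_{j-1})$, let $\sigma_j(\bar x)$ say that the set $U_j(\bar x,\cdot)$, with the relations $R_j(\bar x,\dots)$, is a model of $\sigma$. Let $T$ consist of $\sigma_0$ and, for each $j$, the universal closure of
\begin{multline*}
\sigma_j(\bar x)\wedge U_j(\bar x,x_j)\ \to\\
\sigma_{j+1}(\bar x,x_j)\wedge\forall y\,\bigl(U_{j+1}(\bar x,x_j,y)\to U_j(\bar x,y)\wedge E_j(\bar x,x_j,y)\bigr).
\end{multline*}
Thus $T$ says that each class of each of these models of $\sigma$ contains a further one.

To satisfy $\sigma_0$ and the axioms with $j<k$, choose models $\C_k,\C_{k-1},\dots,\C_0$ of $\sigma$, in this order, so that every class of $\C_j$ has at least $|C_{j+1}|$ elements. Attach $\C_0$ to the empty tuple. If $j<k$ and $x_j$ lies in the copy of $\C_j$ attached to $\bar x$, attach to $(\bar x,x_j)$ a copy of $\C_{j+1}$ inside the class of $x_j$. For all other tuples let $U_j(\bar x,\cdot)$ be empty.

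By compactness $T$ has a model. In it, choose $x_0,x_1,\dots$ successively so that the class of $x_j$ in the structure attached to $(x_0,\dots,x_{j-1})$ is smaller than some other class. The sets $U_j(x_0,\dots,x_{j-1},\cdot)$ then have strictly decreasing cardinalities, which is absurd.
\end{proof}

Interpolation now removes the auxiliary vocabulary of $\sigma$.

\begin{Lem}\label{chi}
Suppose that $\FO\not\le\LL$ and that $\LL$ lacks the weak isomorphism property. Then there are $\chi\in\LL(\{E\})$ and an infinite cardinal $\mu$, equal to $\aleph_0$ in case (b), such that:
\begin{itemize}
\item[(i)] every model of $\chi$ is an equivalence relation with infinitely many singleton classes;
\item[(ii)] every equivalence relation with at least $\mu$ singleton classes is a model of $\chi$.
\end{itemize}
\end{Lem}

\begin{proof}
By Lemma~\ref{ident}, $\LL$ has no identifier. Take $\sigma$ from Lemma~\ref{uneq}, with $E$ renamed as $E'$, and let $n$ be least as in Lemma~\ref{small}. Let $\sigma'$ be the conjunction of $\sigma$ with the statement that new predicates $P_1,\dots,P_n$ are pairwise disjoint and each of them meets every $E'$-class. By the minimality of $n$, $\sigma'$ has a model $\C$, which in case (b) we take to be countable. In every model of $\sigma'$, some $E'$-class has exactly $n$ elements, and so meets $P_1$ in exactly one point. Put $\mu=|C|+\aleph_0$.

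Let $\theta_1$ say that $E$ is an equivalence relation, that $U$, $P_1$ and $E'$ are $E$-invariant, and that $(\sigma')^U$ holds. In a model of $\theta_1$ some set of the form $\{y\mid Uy\wedge P_1y\wedge E'ay\}$ has exactly one element. This set is a union of $E$-classes, so $E$ has a singleton class. Hence $\theta_1\models\neg\theta_2$, where $\theta_2$ says that every $E$-class meets both a new predicate $P$ and its complement. Let $\chi$ be the conjunction of an interpolant in $\LL(\{E\})$ with the axioms for an equivalence relation.

An equivalence relation with at least $\mu$ singleton classes expands to a model of $\theta_1$, by placing a copy of $\C$ on a set of singletons. This gives (ii). One with no singleton class expands to a model of $\theta_2$, and so falsifies $\chi$.

Let $\nu\ge1$ be the least number of singleton classes in a model of $\chi$. If $\nu$ were finite, the sentence
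\[
\chi\ \wedge\ \text{``every class other than those of $c_1,\dots,c_\nu$ meets $P$ and $\neg P$''}\ \wedge\ Ec_1d
\]
would be satisfiable. In any of its models there are at least $\nu$ singleton classes, all among the classes of the $c_i$. So each of these classes is a singleton, and $c_1=d$. The sentence would be an identifier. This proves (i).
\end{proof}

\begin{Lem}\label{incomp}
If a regular logic has a sentence $\chi$ satisfying (i) and (ii) of Lemma~\ref{chi}, then compactness fails for a set of $\mu^+$ sentences.
\end{Lem}

\begin{proof}
Consider the theory which says that:
\begin{itemize}
\item $\preceq$ is a linear preorder whose associated equivalence relation is $E$;
\item for every $y$, the relativization of $\chi$ to $\{x\mid x\preceq y\}$ is false;
\item the predicates $P_\alpha$, $\alpha<\mu^+$, are pairwise disjoint unions of $E$-classes, and $\chi^{P_\alpha}$ holds for each $\alpha$.
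\end{itemize}
In a model, the set $S$ of elements with singleton classes has size at least $\mu^+$ by (i). By (ii), each set $\{x\in S\mid x\preceq y\}$ has size less than $\mu$. So any subset of $S$ of size $\mu$ is cofinal in $S$, and $|S|\le\mu$. Hence there is no model.

Let $\nu$ be the least number of singleton classes in a model of $\chi$. It is infinite by (i). To satisfy the axioms that mention a given non-empty finite set of the $P_\alpha$, let these predicates be disjoint copies of a model of $\chi$ with exactly $\nu$ singleton classes. On their union, order the non-singleton classes first, and then the singletons in order type $\nu$. Each set $\{x\mid x\preceq y\}$ contains fewer than $\nu$ singletons, and so falsifies $\chi$.
\end{proof}

We can now prove the main results. The first follows at once from Lemmas~\ref{chi} and~\ref{incomp}.

\begin{Thm}\label{dich}
A compact regular logic with interpolation either has the weak isomorphism property or extends $\FO$.
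\end{Thm}

\begin{Thm}\label{trich}
Let $\LL$ be a regular logic with the L\"owenheim--Skolem property and interpolation, and suppose that $\LL$ is countably compact or axiomatizable. Then exactly one of the following holds:
\begin{itemize}
\item[(1)] $\LL\equiv\FOm$;
\item[(2)] $\LL\equiv\FO$;
\item[(3)] $\FOm(\I)\le\LL$.
\end{itemize}
In case (3), $\LL$ is incomparable with $\FO$, and compactness fails for a set of $\aleph_1$ sentences.
\end{Thm}

\begin{proof}
By Lemma~\ref{over}, $\LL$ satisfies (b). If $\FO\le\LL$, Proposition~\ref{lind} gives (2). If $\LL$ has the weak isomorphism property, Lemma~\ref{eq} and Proposition~\ref{lind} give (1).

Otherwise Lemma~\ref{chi} applies with $\mu=\aleph_0$, and $\chi$ says precisely that $E$ is an equivalence relation with infinitely many singleton classes. Given a binary symbol $R$, write $\approx$ for $\approx_{\{R\}}$, and let $\delta(x)$ be $Rxx\wedge\forall y\,(Rxy\to x\approx y)$. The set defined by $\delta$ is a union of $\approx$-classes. Also, $\{b\mid Rab\}=\{a\}$ iff $\delta(a)$ holds and the $\approx$-class of $a$ is $\{a\}$. So $\I xy\,Rxy$ is equivalent to $\chi$ with $\approx$ substituted for $E$ and relativized to $\delta$. Closure under substitution yields (3).

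Now assume (3). By Example~\ref{exI}, $\LL\not\le\FO$, which excludes (1) and (2). By the same example and overspill, $\FO\not\le\LL$. The last assertion is Lemma~\ref{incomp} with $\mu=\aleph_0$.
\end{proof}

\begin{Cor}\label{two}
Up to equivalence, $\FOm$ and $\FO$ are the only regular logics with compactness, interpolation and the L\"owenheim--Skolem property. The same holds with the Karp property in place of the L\"owenheim--Skolem property.
\end{Cor}

\begin{proof}
Both logics have all these properties; for interpolation see~\cite{craig}. Conversely, by Theorem~\ref{dich} either Proposition~\ref{lind} applies to the given logic $\LL$, or, through Lemma~\ref{eq}, it applies to $\LL^=$.
\end{proof}

The dichotomy also shows that identity is immaterial to the general question of compact logics with interpolation.

\begin{Cor}\label{addid}
Every compact regular logic with interpolation is contained in one that also extends $\FO$. There is a compact regular logic with interpolation other than $\FOm$ and $\FO$ iff there is one that properly extends $\FO$.
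\end{Cor}

\begin{proof}
If $\FO\not\le\LL$, pass to $\LL^=$, using Theorem~\ref{dich} and Lemma~\ref{eq}. If $\LL\not\equiv\FOm$, then $\LL^=\not\le\FO$ by the same lemma.
\end{proof}

\section{Extensions of $\FOm$}\label{ext}

It remains to show that case (3) of Theorem~\ref{trich} occurs, and that $\FOm(\I)$ itself falls under it. With little extra work we obtain infinitely many examples.

Let $j\ge1$. A tuple $\bar a=(a_1,\dots,a_j)$, possibly with repetitions, is \emph{exact} for a formula $\varphi(x_1,\dots,x_j,y)$ with parameters if
\[
\{b\mid\A\models\varphi[\bar a,b]\}=\{a_1,\dots,a_j\}.
\]
A tuple \emph{avoids} a set if none of its entries belongs to it. Let $\I_j\bar xy\,\varphi$ say that every finite set is avoided by some exact tuple, or equivalently that there are infinitely many pairwise disjoint exact tuples. Put $\LL_k=\FOm(\I_1,\dots,\I_k)$, so that $\LL_1=\FOm(\I)$. Each $\LL_k$ is regular, with an effective syntax: the relativization of $\I_j\bar xy\,\varphi$ to $U$ is obtained by applying $\I_j$ to $\bigwedge_iUx_i\wedge Uy\wedge\varphi^U$.

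\begin{Thm}\label{third}
For every $k\ge1$, the logic $\LL_k$ is countably compact and axiomatizable, and has the L\"owenheim--Skolem property and interpolation. Moreover, $\LL_{k+1}\not\le\LL_k$.
\end{Thm}

The proof uses weak models, in the manner of Keisler~\cite{kei} and of the model theory of monotone quantifiers and topological structures~\cite{MT,FZ}, and the recursively saturated pairs of Barwise and Schlipf~\cite{BS}. The additional point is that, without identity, every countable weak model can be inflated to a genuine one.

Fix $k$. A \emph{weak model} is a two-sorted first-order structure $\M=(\mathfrak M,J,\in)$, where $\mathfrak M$ is a structure and $J$ is a family of subsets of $M$ that covers $M$ and is directed under inclusion. (Repetitions in $J$ are harmless.) These conditions are first-order, and they imply that every finite set is included in a member of $J$. Call $X\subseteq M^j$ \emph{wide} if each $Y\in J$ is avoided by some tuple in $X$. Since $J$ is directed, if a wide set is divided into finitely many pieces then one of them is wide.

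In a weak model we read $\I_j\bar xy\,\varphi$ as saying that the set of exact tuples is wide. This gives an effective translation of $\LL_k$ into two-sorted first-order logic with identity. An ordinary structure, equipped with the family of its finite subsets, is a weak model with the same satisfaction relation. Below, \emph{definable} means first-order definable with parameters in $\M$.

Let $\M$ be a countable weak model in a countable vocabulary. A \emph{weighting} is a map $m\colon M\to\{1,2,\dots\}\cup\{\aleph_0\}$. Let $\M[m]$ be an inflation $h\colon\B\to\mathfrak M$ with $|h^{-1}(a)|=m(a)$ for all $a$, the constants being chosen anywhere in the appropriate fibres. We call $m$ \emph{adequate} if:
\begin{itemize}
\item[(A1)] each $Y\in J$ contains only finitely many points of finite weight;
\item[(A2)] each wide definable $X\subseteq M^j$, $j\le k$, contains infinitely many pairwise disjoint tuples all of whose entries have weight $1$.
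\end{itemize}

\begin{Lem}\label{truth}
Adequate weightings exist. If $m$ is adequate, then for every formula $\varphi$ of $\LL_k$ and every tuple $\bar b$ from $\M[m]$,
\[
\M[m]\models\varphi[\bar b]\quad\text{iff}\quad\M\models\varphi[h\bar b].
\]
\end{Lem}

\begin{proof}
Enumerate $J$, and list the wide definable sets of arity at most $k$, if there are any, with each repeated infinitely often. From the $n$th set choose a tuple that avoids the first $n$ members of $J$ and the entries of all earlier tuples. Give the chosen entries weight $1$ and all other points weight $\aleph_0$. This weighting is adequate.

The equivalence is proved by induction on $\varphi$, and only the case $\I_j\bar xy\,\psi$ needs attention. Let $X$ be the definable set of tuples that are exact for $\psi$ in $\M$. By the induction hypothesis, the solution set of $\psi(\bar b,y)$ in $\M[m]$ is the preimage under $h$ of that of $\psi(h\bar b,y)$ in $\M$. So every tuple in $X$ whose entries have weight $1$ lifts to an exact tuple. Conversely, if $\bar b$ is exact, then $h\bar b\in X$ and its entries have finite weight.

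If $X$ is wide, (A2) now gives infinitely many disjoint exact tuples in $\M[m]$. If not, some $Y\in J$ meets every tuple in $X$. By (A1), the points of finite weight in $Y$ have a finite preimage, and this preimage meets every exact tuple of $\M[m]$.
\end{proof}

It follows that a countable theory in $\LL_k$ has a model iff it has a weak model, and that it then has a countable model. So countable compactness, axiomatizability and the L\"owenheim--Skolem property follow from their first-order counterparts. For interpolation we must inflate two weak models in a coordinated way.

\begin{Lem}\label{amalg}
Let $\tau_1,\tau_2$ be finite and $\tau_0=\tau_1\cap\tau_2$. Let $\M_1,\M_2$ be weak models for $\tau_1,\tau_2$ that satisfy the same sentences of $\LL_k(\tau_0)$, and suppose that the pair $(\M_1,\M_2)$ is countable and recursively saturated. Then there are adequate weightings $m_1,m_2$ such that, for a suitable choice of the constants, $\M_1[m_1]$ and $\M_2[m_2]$ have isomorphic $\tau_0$-reducts.
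\end{Lem}

\begin{proof}
Write $\approx$ for $\approx_{\tau_0}$; \emph{class} will mean $\approx$-class. For tuples $\bar p$ from $M_1$ and $\bar q$ from $M_2$, write $\bar p\equiv\bar q$ if they satisfy the same formulas of $\LL_k(\tau_0)$. By recursive saturation, if $\bar p\equiv\bar q$ and $a\in M_1$, then $\bar pa\equiv\bar qb$ for some $b\in M_2$, and symmetrically. Call a tuple \emph{closed} if its set of entries is a union of classes.

\smallskip
\noindent\emph{Claim.} Suppose that $\bar p\equiv\bar q$, that $X\subseteq M_1^j$ is a wide definable set of closed tuples with $1\le j\le k$, and that $Y\in J_2$. Then there are $\bar a\in X$ and a closed tuple $\bar b$ avoiding $Y$ such that $\bar p\bar a\equiv\bar q\bar b$.

\smallskip
The requirements on $(\bar a,\bar b)$ form a recursive type over finitely many parameters, so it suffices to secure agreement on finitely many formulas. Some conjunction $\psi(\bar p,\bar x)$ of these formulas and their negations decides all of them and holds on a wide subset of $X$. The exact tuples for
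\[
\psi(\bar p,\bar x)\wedge\bigvee_{i\le j}y\approx x_i
\]
are precisely the closed tuples that satisfy $\psi(\bar p,\bar x)$. So the result of applying $\I_j$ to this formula holds in $\M_1$, and hence holds in $\M_2$ with $\bar q$ for $\bar p$. Therefore some closed tuple $\bar b$ satisfying $\psi(\bar q,\bar x)$ avoids $Y$. This proves the Claim. Its symmetric version holds as well.

\smallskip
Enumerate $M_1$, $M_2$, $J_1$ and $J_2$. List the wide definable sets of arity at most $k$ of both models, each infinitely often. We build longer and longer tuples $\bar p\equiv\bar q$, starting with the empty ones, and assign finite weights to finitely many points at each stage. At stage $n$, choose $Y_i\in J_i$, for $i=1,2$, that includes:
\begin{itemize}
\item the first $n$ members of $J_i$ and the values of the constants;
\item every point of $M_i$ weighted so far, and every finite class containing such a point.
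\end{itemize}
Let $X$ be the $n$th wide set, say in $\M_1$; the other case is symmetric, and if there are no wide sets we skip this step. The tuples in $X$ that avoid $Y_1$ still form a wide definable set, so we may assume that all of them do.

For $\bar a\in X$, let $\bar a^\circ$ be the subtuple consisting of the first occurrences of those entries whose whole class occurs in $\bar a$. It is closed and has no repetitions. Shrinking $X$ to a wide definable subset, we may assume that $\bar a^\circ$ occupies the same positions for all $\bar a\in X$.

If there are no such positions, choose any $\bar a\in X$ and give its entries weight $1$. Otherwise the tuples $\bar a^\circ$ form a wide definable set. By the Claim there are $\bar a\in X$ and a closed $\bar b$ avoiding $Y_2$ with $\bar p\bar a^\circ\equiv\bar q\bar b$. Append $\bar a^\circ$ to $\bar p$ and $\bar b$ to $\bar q$. Give all entries of $\bar a$ weight $1$, and give each entry of $\bar b$ as weight the number of its occurrences in $\bar b$. Since $a^\circ_r\approx a^\circ_s$ iff $b_r\approx b_s$, the classes of $a^\circ_r$ and $b_r$ receive the same total weight.

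End the stage by extending $\bar p\equiv\bar q$ so that they contain the $n$th elements of $M_1$ and $M_2$, respectively. After all the stages, give weight $\aleph_0$ to every point still unweighted. The resulting weightings $m_1,m_2$ satisfy (A1) and (A2).

The tuples $\bar p\equiv\bar q$ induce an isomorphism $f$ between the reductions of the two $\tau_0$-reducts. We check that $f$ preserves the total weight of a class. A class of finite total weight is finite. By the choice of the $Y_i$, its points were all weighted at a single stage. So it is one of the classes listed in $\bar a^\circ$ or $\bar b$ at that stage, and its partner under $f$ has the same total weight. Every other class has total weight $\aleph_0$.

The values of the constants have weight $\aleph_0$, so in each inflation we can interpret distinct constant symbols by distinct points. For each class $C$ of $\M_1$, choose a bijection from the preimage of $C$ onto the preimage of $f(C)$ that respects the constants of $\tau_0$. The relations of $\tau_0$ depend only on classes, so the union of these bijections is a $\tau_0$-isomorphism.
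\end{proof}

\begin{proof}[Proof of Theorem~\ref{third}]
Only interpolation and the last assertion remain. Let $\varphi\in\LL_k(\tau_1)$ and $\psi\in\LL_k(\tau_2)$, with $\tau_1,\tau_2$ finite, have no interpolant in $\LL_k(\tau_0)$, where $\tau_0=\tau_1\cap\tau_2$. By countable compactness, the $\tau_0$-consequences of $\varphi$ hold in some model of $\neg\psi$. By countable compactness again, the $\tau_0$-theory of that model holds in some model of $\varphi$.

Regard these two models as weak models, and pass to an elementarily equivalent pair that is countable and recursively saturated~\cite{BS}. Lemmas~\ref{truth} and~\ref{amalg} give a model of $\varphi$ and a model of $\neg\psi$ with isomorphic $\tau_0$-reducts. Transporting one along the isomorphism, we get a model of $\varphi\wedge\neg\psi$. So $\varphi\not\models\psi$.

Finally, take two equivalence relations $E$ with $\aleph_0$ classes each, all of size $k+1$ in the first and all infinite in the second. By induction on formulas of $\LL_k(\{E\})$, in both structures every formula defines an $E$-invariant relation, and every formula beginning with $\I_j$, $j\le k$, is false for lack of exact tuples. So they agree on $\LL_k$, as they do on $\FOm$. But $\I_{k+1}\bar xy\,Ex_1y$ holds only in the first.
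\end{proof}

By Theorems~\ref{trich} and~\ref{third}, $\FOm(\I)$ is the least regular logic outside $\FO$ with countable compactness, the L\"owenheim--Skolem property and interpolation. It loses countable compactness when identity is added (Example~\ref{exI}), in contrast with Corollary~\ref{addid}.

Corollary~\ref{two} implies that all the intermediate logics $\FOm(\{\exists^{\ge n}\mid n\in X\})$ of~\cite{BCN} fail interpolation. Our last example shows that the full strength of interpolation matters. A logic has \emph{$\Delta$-interpolation} if a class is definable whenever both it and its complement are the class of reducts of the models of some sentence.

\begin{Exm}\label{fin}
Call an inflation \emph{finite} if all its fibres are finite and all but finitely many are singletons. Let $\LL_{\mathrm{fin}}$ consist of the sentences of $\FO$ whose truth value is unchanged by finite inflations. This logic is regular, because a finite inflation remains one when we add relations defined by such formulas or restrict to a set so defined. It inherits compactness and the L\"owenheim--Skolem property from $\FO$.

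It also has $\Delta$-interpolation. If a class and its complement are both classes of reducts as above, then the class is first-order by Craig's theorem. Both are closed under finite inflations, since expansions can be pulled back. So the class is definable in $\LL_{\mathrm{fin}}$.

However, $c=d$ does not belong to $\LL_{\mathrm{fin}}$. The sentence ``$\preceq$ is a linear preorder with no last class, in which the singleton classes are cofinal'' does belong to it, and is not preserved when every point is doubled. Thus $\LL_{\mathrm{fin}}$ lies strictly between $\FOm$ and $\FO$.
\end{Exm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Logic & Compact & Countably compact & L--S & Interpolation & Weak iso.\\ \hline
$\FOm$ & $+$ & $+$ & $+$ & $+$ & $+$\\
$\FO$ & $+$ & $+$ & $+$ & $+$ & $-$\\
$\FOm(\exists^{\ge n})$, $n\ge2$ & $+$ & $+$ & $+$ & $-$ & $-$\\
$\LL_{\mathrm{fin}}$ & $+$ & $+$ & $+$ & $-$ & $-$\\
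$\LL_k$, $k\ge1$ & $-$ & $+$ & $+$ & $+$ & $-$\\ \hline
\end{tabular}
\medskip
\caption{The logics discussed above.}
\end{table}

\section{Conclusions}\label{con}

For compact logics the classification in Corollary~\ref{two} is complete. In case (3) of Theorem~\ref{trich} we have found the least logic and an infinite chain above it, but we have not described all the logics that occur.

\begin{Prob}
Is there a greatest regular extension of $\FOm(\I)$ with countable compactness, the L\"owenheim--Skolem property and interpolation?
\end{Prob}

\begin{Prob}
Does Corollary~\ref{two} remain true with the Beth definability property in place of interpolation?
\end{Prob}

\end{document}
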